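\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\codim}{codim}
\def\Nset{{\mathbb N}}
\def\abf{{\mathbf a}}
\def\ebf{{\mathbf e}}
\def\mbf{{\mathbf m}}
\def\nbf{{\mathbf n}}
\def\tbf{{\mathbf t}}
\def\xbf{{\mathbf x}}
\def\ybf{{\mathbf y}}
\def\Acal{{\mathcal A}}

\begin{document}

\title[Gr\"obner bases of simplicial toric ideals]{A short proof of the degree bound for Gr\"obner bases of simplicial toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hellus, Hoa and St\"uckrad bounded the degrees in a minimal reverse lexicographic Gr\"obner basis of a simplicial toric ideal, first by the reduction number and then by the multiplicity and the codimension. We derive both bounds from one elementary lemma. The same lemma gives the Eisenbud--Goto bound in new cases.
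\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a homogeneous prime ideal without linear forms in a polynomial ring $R$. In generic coordinates, the Castelnuovo--Mumford regularity of $I$ bounds the degrees in a minimal reverse lexicographic Gr\"obner basis \cite{BS}. Eisenbud and Goto \cite{EG} proposed $\deg R/I-\codim R/I+1$ as a bound for the regularity. This fails in general \cite{MP}, but it remains a natural benchmark for toric ideals. For these one prefers the coordinates in which the ideal is binomial, and they need not be generic. Hellus, Hoa and St\"uckrad \cite{HHS} posed the following problem.

\smallskip
\noindent{\bf Conjecture}: {\it In its natural coordinates, the toric ideal of a homogeneous simplicial affine semigroup $S$ has a reverse lexicographic Gr\"obner basis of degree at most $\deg K[S]-\codim K[S]+1$.}
\smallskip

Their main result, Theorem \ref{main} below, comes within a factor of two of this. It consists of two inequalities, which so far have had separate proofs. The first bounds the degrees by the reduction number $r(S)$. In \cite{HHS} it is proved by taking a least counterexample to a truncated Gr\"obner basis, reducing both of its terms, summing coordinates over their supports and analysing the case of equality. The second rests on the inequality $r(S)\le\deg K[S]-\codim K[S]$, quoted from Hoa and St\"uckrad \cite[Theorem 1.1]{HS}. Nitsche \cite[Section 2]{N} reproved this by separating partial sums into residue classes. The number of classes is identified with the multiplicity through a decomposition of $K[S]$ into monomial ideals.

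In Section \ref{A} we prove both inequalities at once. We work only with standard monomials, so no reduction is needed, and everything follows from the two-sided estimate of Lemma \ref{key}. Its upper half gives the Gr\"obner bound. The two halves together show that a certain set of monomials satisfies no relation over the Noether normalization, and this gives the bound on $r(S)$. No residue classes or decomposition are needed, and no result of the papers above is used.

Several ingredients have precedents. The upper half of the lemma is the strict form of inequality (1) in the proof of \cite[Theorem 1.1]{HHS}, obtained here from a divisibility. That divisibility is also implicit in Hanyu's description of the initial ideal by standard monomials and coordinatewise maxima \cite[Section 3]{Ha}. The set of monomials that we count corresponds to Nitsche's set of partial sums. Our contribution is the observation that a single estimate does all the work.

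In Section \ref{B} we apply the same argument to a larger set. This proves the conjecture whenever the dimension $d$ is at least $3$ and the multiplicity is $\alpha^{d-1}$, where $\alpha$ is the degree of the monomials defining $S$. Under additional hypotheses this was shown in \cite[Propositions 2.4 and 2.6]{HHS}, by case distinctions and computer calculations. We do not settle the conjecture in general.

\smallskip
{\it Notation}: $K$ is any field. For $\mbf\in\Nset^d$ we put $|\mbf|=m_1+\cdots+m_d$ and $\ybf^\mbf=y_1^{m_1}\cdots y_d^{m_d}$, and similarly for $\tbf^\mbf$. The term order is the graded reverse lexicographic order with $x_1>\cdots>x_c>y_1>\cdots>y_d$.

\section{Bounds}\label{A}

Let $c\ge1$, and let $\Acal=\{\ebf_1,\dots,\ebf_d,\abf_1,\dots,\abf_c\}$ consist of distinct points of $\Nset^d$ with coordinate sum $\alpha$, where $\ebf_j$ is $\alpha$ times the $j$-th unit vector. Let $S$ be the semigroup generated by $\Acal$. The homomorphism
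$$\pi:K[\xbf,\ybf]\longrightarrow K[\tbf],\qquad x_i\mapsto\tbf^{\abf_i},\quad y_j\mapsto t_j^\alpha,$$
has image $K[S]$, and its kernel is the simplicial toric ideal $I_\Acal$. Monomials with the same image have the same degree, so $K[S]$ inherits the standard grading. It has dimension $d$ and codimension $c$, and $\deg K[S]$ denotes its multiplicity.

The reduction number $r=r(S)$ is the least positive integer with $(r+1)\Acal=\{\ebf_1,\dots,\ebf_d\}+r\Acal$. Equivalently, it is the top degree of $K[S]/(\ybf)K[S]$.

\begin{Theorem}[{\cite[Theorem 1.1]{HHS}}]\label{main}
Every element of a minimal Gr\"obner basis of $I_\Acal$ has degree at most
$$\max\{r+1,\ 2r-1\}\le\max\{2,\ 2(\deg K[S]-\codim K[S])-1\}.$$
\end{Theorem}

A monomial is {\it standard} if it does not lie in $\ini(I_\Acal)$. Since $\pi$ maps monomials to monomials, this means that it is the smallest monomial with its image. Let $B$ be the set of standard monomials in $K[\xbf]$. It contains $1,x_1,\dots,x_c$ and is closed under taking divisors.

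In our order, a monomial in $K[\xbf]$ exceeds every monomial of the same degree that involves some $y_j$. Hence, for $w\in B$ and any monomial $v$,
\begin{equation}\label{E1}
\pi(w)=\pi(v\ybf^\nbf)\quad\Longrightarrow\quad\nbf=0.
\end{equation}
So the elements of $B$ are nonzero in $K[S]/(\ybf)K[S]$. They span this quotient, because the standard monomials span $K[S]$. Thus $r$ is the largest degree in $B$.

\begin{Lemma}\label{key}
Let $w,w'\in B$. If $w\ybf^\mbf$ and $w'\ybf^\nbf$ are distinct coprime monomials with the same image, then
$$0<|\mbf|<\deg w'.$$
\end{Lemma}

\begin{proof}
If $\mbf=0$, then $\nbf=0$ by \eqref{E1}, and two distinct standard monomials would have the same image. So $\mbf\ne0$. In $K[\tbf]$, the monomial $\pi(\ybf^\mbf)$ is coprime to $\pi(\ybf^\nbf)$ and therefore divides $\pi(w')$. It is a proper divisor by \eqref{E1}. Comparing degrees gives $|\mbf|<\deg w'$.
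\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be a minimal generator of $\ini(I_\Acal)$, so that its proper divisors are standard. If $u\in K[\xbf]$, then $\deg u\le r+1$. Otherwise $u=w\ybf^\mbf$ with $w\in B$. Let $v=w'\ybf^\nbf$, with $w'\in B$, be the standard monomial with the same image. No variable $z$ divides both $u$ and $v$, since $u/z>v/z$ would show that $u/z$ is not standard. By the lemma,
$$\deg u=\deg w+|\mbf|\le r+(r-1).$$

For the second inequality it suffices to show $r+c\le\deg K[S]$. Take a product $z_1\cdots z_r\in B$ of $r$ variables, and consider the $r+c$ monomials
$$L=\{1,\ x_1,\dots,x_c,\ z_1z_2,\ z_1z_2z_3,\ \dots,\ z_1\cdots z_r\}\subseteq B.$$
Clearly,
\begin{equation}\label{E2}
\text{of any two members of $L$, one has degree $\le1$ after division by their gcd.}
\end{equation}
It follows that the monomials $w\ybf^\mbf$, for $w\in L$ and $\mbf\in\Nset^d$, have distinct images. Indeed, if two had the same image, cancelling their gcd would give a pair as in the lemma with $\deg w'\le1$, which is impossible. Thus $K[S]$ contains a free graded $K[\ybf]$-module of rank $\sharp L$. Comparing Hilbert polynomials gives $r+c=\sharp L\le\deg K[S]$.
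\end{proof}

The example used in \cite{HHS} to show that the theorem is sharp illustrates both steps.

\begin{Example}
Let $\alpha=4$, $\abf_1=(3,1)$ and $\abf_2=(1,3)$. Then $B=\{1,x_1,x_2,x_1^2,x_2^2\}$ and $r=2$. The Gr\"obner basis element $x_2^2y_1-x_1^2y_2$ has degree $2r-1$. The set $L=\{1,x_1,x_2,x_1^2\}$ has $4=\deg K[S]$ elements.
\end{Example}

The other bound of \cite{HHS} for $I_\Acal$ also follows from the lemma.

\begin{Theorem}[{\cite[Theorem 1.4]{HHS}}]
Every element of a minimal Gr\"obner basis of $I_\Acal$ has degree at most $\max\{c,\ \alpha,\ c(\alpha-1)-1\}$.
\end{Theorem}

\begin{proof}
Since $\pi(x_i^\alpha)=\pi(\ybf^{\abf_i})$, the monomials $x_i^\alpha$ are not standard. Let $u=w\ybf^\mbf$ be a minimal generator of $\ini(I_\Acal)$ other than these, and let $v=w'\ybf^\nbf$ be the standard monomial with the same image. As above, $u$ and $v$ are coprime. All exponents in $w$ and $w'$ are less than $\alpha$, so $\deg w+\deg w'\le c(\alpha-1)$.

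If $\mbf\neq0$, the lemma gives $\deg u<c(\alpha-1)$. If $\mbf=0$, the same inequality holds unless $u=(x_1\cdots x_c)^{\alpha-1}$ and $v=\ybf^\nbf$. In that case $\alpha$ divides every coordinate of $(\alpha-1)\sum\abf_i$, and hence of $\sum\abf_i$. By \eqref{E1}, $x_1\cdots x_c$ is then not standard, so it equals $u$.
\end{proof}

\section{Eisenbud--Goto bound}\label{B}

Put $\delta=\deg K[S]-\codim K[S]$. The proof of Theorem \ref{main} shows that $\sharp L\le\deg K[S]$ for every $L\subseteq B$ with property \eqref{E2}. Unless we start from a power of a variable, $L$ can be chosen with two monomials in almost every degree. This resembles the theorem of Olson and White \cite{OW} on subsums of zero-sum free sequences that generate a non-cyclic group, though we do not use their result.

\begin{Theorem}\label{half}
We have $r\le\max\{\alpha-1,\ \delta/2+1\}$. Consequently, every element of a minimal Gr\"obner basis of $I_\Acal$ has degree at most $\max\{2\alpha-3,\ \delta+1\}$.
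\end{Theorem}

\begin{proof}
Let $w\in B$ have degree $r$. If $w$ is a power of a variable, then $r\le\alpha-1$, because $x_i^\alpha\notin B$. Otherwise write $w=z_1\cdots z_r$ with $z_1\ne z_2$, and put $w_i=z_1\cdots z_i$. For $3\le i\le r$, let $w_i'$ be the quotient of $w_i$ by one of $z_1,z_2$ that differs from $z_i$. Then $w_i'$ and $w_{i-1}$ are distinct monomials of degree $i-1$, so
$$L=\{1,x_1,\dots,x_c\}\cup\{w_2,\dots,w_r\}\cup\{w_3',\dots,w_r'\}\subseteq B$$
has $c+2r-2$ elements. For $j\le i$, both $w_j$ and $w_j'$ divide $w_i$, which is $w_i'$ times a variable. Hence $L$ satisfies \eqref{E2}, and $2r-2\le\delta$.

The last assertion follows from Theorem \ref{main}, together with the inequality $r\le\delta$ obtained in its proof.
\end{proof}

\begin{Corollary}\label{cor}
The conjecture holds in the following cases:
\begin{itemize}
\item[(i)] $\deg K[S]-\codim K[S]\ge2\alpha-4$;
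\item[(ii)] $d\ge3$ and $\deg K[S]=\alpha^{d-1}$.
\end{itemize}
\end{Corollary}

\begin{proof}
Case (i) is immediate from Theorem \ref{half}. For (ii), note that exactly $\alpha^{d-1}$ vectors in $\{0,\dots,\alpha-1\}^d$ have coordinate sum divisible by $\alpha$. Among them are $0,\abf_1,\dots,\abf_c$ and the $\binom{\alpha-1}{2}$ vectors
$$(\alpha-i,\ \alpha-j,\ i+j,\ 0,\dots,0),\qquad i,j\ge1,\quad i+j<\alpha,$$
whose coordinate sum is $2\alpha$. Therefore
$$\delta\ge1+\binom{\alpha-1}{2}=2\alpha-4+\frac{(\alpha-3)(\alpha-4)}{2}\ge2\alpha-4,$$
and (i) applies.
\end{proof}

\begin{Remark}
For $d=2$ the conjecture is \cite[Corollary 2.3(i)]{HHS}. With Corollary \ref{cor}, it therefore holds whenever $\deg K[S]=\alpha^{d-1}$. By the proof of Theorem \ref{half}, a counterexample would have $\delta\le2\alpha-5$, and every monomial of top degree in $B$ would be a power of a variable.
\end{Remark}

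\end{document}
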